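# Irreducible Ramanujan cubical complexes without the Ramanujan conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan and Livné proved that there are infinitely many irreducible Ramanujan local systems over infinitely many irreducible $(r_1,\dots,r_g)$-regular cubical complexes, provided each $r_j-1$ is a prime power. Their proof rests on the Ramanujan–Petersson conjecture for Hilbert modular forms, and hence on the Weil conjectures. We give a short, self-contained proof using only graphs and linear algebra. It works for all integers $r_j\ge3$. The complexes are products of graphs, reglued by interchanging a few pairs of parallel edges.

## 1. Introduction

### Definitions

We follow [JL, §§1–2]. An *$(r_1,\dots,r_g)$-regular complex* is a cube complex whose edges have directions $1,\dots,g$ and which is locally isomorphic, preserving directions, to a product of regular trees of degrees $r_1,\dots,r_g$. It is *irreducible* if it is connected and no finite cover is a product of regular complexes of positive dimension.

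Our complexes have parities in the sense of [JL], so a cube has a bottom and a top face in each of its directions. An *$I$-cube* is a cube whose set of directions is $I$. For $j\notin I$, the graph $\mathrm{Gr}_{j,I}$ has the $I$-cubes as vertices. Each $(I\cup\{j\})$-cube is an edge joining its bottom and top faces in direction $j$.

A *local system* of rank $n$ assigns matrices in $\mathrm U(n)$ to the edges, with trivial holonomy around each square. It is *irreducible* if its holonomy representation is. Representing each cube by its bottom-most vertex gives a local system on $\mathrm{Gr}_{j,I}$, whose twisted adjacency operator is denoted $S_{j,I}$.

The system is *Ramanujan* if, for all $j\notin I$, every eigenvalue of $S_{j,I}$ other than $\pm r_j$ has modulus at most $2\sqrt{r_j-1}$. A complex is *Ramanujan* if its trivial local system is.

### Previous results

The main existence theorem of [JL] is the following.

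> **Theorem** ([JL, Introduction and Theorem 4.1]). If each $r_j-1$ is a prime power, there are infinitely many irreducible Ramanujan local systems over infinitely many irreducible $(r_1,\dots,r_g)$-regular complexes. The complexes can be taken to be Ramanujan.

The proof extends the method of Lubotzky, Phillips and Sarnak [LPS]. It uses quaternion algebras over totally real fields, strong approximation, the Jacquet–Langlands correspondence, Carayol's work on Shimura curves [C], and Deligne's bounds [D].

Blasius [B] later removed a ramification hypothesis from the automorphic input. Rungtanapirom, Stix and Vdovina [RSV] gave function field examples using Drinfeld's theorem. Mendel and Yu [MY] gave further examples with a Cayley structure. To my knowledge, every previous construction for $g\ge2$ uses a case of the Ramanujan–Petersson conjecture.

For $g=1$, Marcus, Spielman and Srivastava [MSS] constructed bipartite Ramanujan graphs of all degrees by elementary means. Products of these graphs are Ramanujan complexes, but they are reducible.

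### What is new

**Theorem 1.** *Let $g\ge1$ and let $r_1,\dots,r_g\ge3$ be any integers. There are finite irreducible Ramanujan $(r_1,\dots,r_g)$-regular complexes with arbitrarily many vertices. For every $n\ge1$, each of them carries uncountably many pairwise non-isomorphic irreducible Ramanujan local systems of rank $n$.*

This contains the theorem above and removes the prime power hypothesis. The proof uses no number theory, automorphic forms or algebraic geometry. It does not quote [MSS] either: the variant we need is proved in full.

The new ingredient is a twisted product of graphs (§2). Its graphs $\mathrm{Gr}_{j,I}$ are unions of covers of the factors with at most four sheets, so their spectra are easy to control. It is irreducible because one $2\times2$ matrix over $\mathbb F_2(t)$ has infinite order.

**Scope.** Jordan and Livné deduce their existence theorem from results on particular arithmetic quotients [JL, Theorems 3.1 and 3.3]. The spectral bounds there amount to cases of the Ramanujan–Petersson conjecture. We bypass those results and do not reprove them. The arithmetic examples also have features that the existence theorem does not assert and that we do not claim, such as large girth and vanishing intermediate cohomology. Section 5 discusses growth in several directions.

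**Borrowed ideas.** The use of 2-lifts is due to Bilu and Linial [BL]. Lemma 5 adapts the method of [MSS], including its ingredients from Godsil–Gutman [GG] and Heilmann–Lieb [HL]. Detecting irreducibility by non-periodic rectangles is Wise's anti-torus idea [W]. Reading rows of squares as an automaton comes from Glasner and Mozes [GM], and the power series encoding is familiar from lamplighter automata. Caprace and Vast [CV] construct irreducible lattices from affine groups over function fields.

### Conventions on graphs

Graphs are finite and bipartite, and may have parallel edges. An edge $e$ has an even end $e^0$ and an odd end $e^1$. A *digon* is a set of two parallel edges. Digons are called disjoint if they share no edge.

A *signing* is a map $s:E(G)\to\{\pm1\}$. It is *even* on a digon if its two values there agree, and *odd* otherwise.

For $U:E(G)\to \mathrm U(n)$, let $A(G,U)$ be the Hermitian block matrix to which each edge $e$ contributes $U(e)$ in position $(e^1,e^0)$ and $U(e)^*$ in position $(e^0,e^1)$. Its spectrum is symmetric about $0$.

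If $G$ is $r$-regular, we call $U$ *good* when $\|A(G,U)\|<2\sqrt{r-1}$.

The *lift* of $G$ by signings $s_1,\dots,s_k$ has vertex set $V(G)\times\{\pm1\}^k$. For each $e$ and $x$ it has an edge from $(e^0,x)$ to $(e^1,(s_i(e)x_i)_i)$. Pull $U$ back to the lift and decompose functions under the characters of $\{\pm1\}^k$. This gives

$$A(\text{lift},U)\;\cong\bigoplus_{K\subseteq\{1,\dots,k\}}A\Bigl(G,\;U\prod_{i\in K}s_i\Bigr).\tag{1}$$

## 2. Twisted products

### The construction

Let $G_j$ be a connected $r_j$-regular graph for $1\le j\le g$. We assume two further pieces of data.

* For each $j<g$ there is a *quadruple* of digons $D_1,D_3\subset G_j$ and $D_2,D_4\subset G_{j+1}$. We write $D_i^+=D_{i+1}$ and $D_i^-=D_{i-1}$, with indices mod 4. The digons of all the quadruples are called *marked*, and they are pairwise disjoint.
* For each marked digon $D$ there is a signing $s_D$ of the graph containing $D$. It is odd on $D$ and even on every other marked digon of that graph.

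The *class* of an edge is the marked digon containing it, if there is one. Every other edge, and every vertex, is a class by itself.

For an edge $e$ of $G_j$, define a permutation $\tau_e$ of the vertices and edges of $G_1\sqcup\dots\sqcup G_g$. It swaps the two edges of $D^+$ for each marked $D\subset G_j$ with $s_D(e)=-1$, and fixes everything else. These permutations commute, square to the identity, and preserve classes and endpoints. The condition on the signings says:

$$\text{if } D=\{e,e'\}\text{ is marked, then }\tau_e\tau_{e'}\text{ is the swap of }D^+\text{ alone.}\tag{2}$$

It follows that, for edges $e$ of $G_j$ and $f$ of $G_k$,

$$\tau_{\tau_ef}\ \text{ and }\ \tau_f\ \text{ agree outside }G_j.\tag{3}$$

Indeed, if $\tau_ef\ne f$, then $f\in D^+$ for some marked $D\subset G_j$. By (2), the two permutations differ only on $D^{++}$, which lies in $G_j$.

The *twisted product* $X$ has the same cubes as $G_1\times\dots\times G_g$. A cube is a tuple $c=(c_1,\dots,c_g)$, where $c_j$ is a vertex or an edge of $G_j$. If $c_j=e$ is an edge, the faces in direction $j$ are defined as follows.

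* The bottom face $\partial_j^0c$ is obtained by replacing $e$ with $e^0$.
* The top face $\partial_j^1c$ is obtained by replacing $e$ with $e^1$ and applying $\tau_e$ to the other coordinates.

**Lemma 2.** *$X$ is a connected $(r_1,\dots,r_g)$-regular complex with parities.*

*Proof.* We first check that $\partial_j^\epsilon\partial_k^\delta c=\partial_k^\delta\partial_j^\epsilon c$ for $j\ne k$, where $c_j=e$ and $c_k=f$ are edges. Both sides have $e^\epsilon$ and $f^\delta$ in positions $j$ and $k$. By (3), both apply $(\tau_e)^\epsilon(\tau_f)^\delta$ to the remaining coordinates. So $X$ is a cube complex.

Its 1-skeleton is that of the ordinary product. Hence it is connected, has parities, and has $r_j$ edges of direction $j$ at each vertex.

Fix a vertex $v$ and a set of directions $I$. It remains to show that any edges at $v$, one in each direction of $I$, span exactly one cube.

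The $I$-cubes at $v$ are the tuples $c$ in which $c_j$ is an edge at $v_j$ for $j\in I$, and $c_j=v_j$ otherwise. By (3), the edge of $c$ at $v$ in direction $j$ has $j$th coordinate

$$c_j'=\Bigl(\prod_{k\in I\setminus\{j\},\ v_k\text{ odd}}\tau_{c_k}\Bigr)c_j .$$

The map $c\mapsto c'$ sends a finite set to itself, so it suffices to prove that it is injective.

Suppose $c'=d'$. Then $c$ and $d$ have the same class in each coordinate. Suppose also that $c_j\ne d_j$, so that these edges form a marked digon $D$. By (2), some other coordinates $c_k\neq d_k$ must form $D^-$. Repeating the argument, some coordinates form $D^{--}$. But $D^{--}$ lies in $G_j$ and is disjoint from $D$, a contradiction. ∎

### Spectra

Let $U_j:E(G_j)\to\mathrm U(n)$ be constant on each marked digon, and scalar for $j<g$. To each edge of $X$ with direction $j$ and $j$th coordinate $e$, assign $U_j(e)$, read from bottom to top.

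Opposite sides of a square receive the same matrix, and matrices in different directions commute. So this defines a local system $L(U_1,\dots,U_g)$.

Call a signing of $G_j$ *admissible* if it is $1$, or some $s_D$, or a product $s_Ds_{D'}$ with $D,D'\subset G_j$ in different quadruples.

**Lemma 3.** *For $L(U_1,\dots,U_g)$, each $S_{j,I}$ is a direct sum of operators $A(G_j,sU_j)$ with $s$ admissible.*

*Proof.* Split $\mathrm{Gr}_{j,I}$ according to the classes of the coordinates other than the $j$th. In each part, at most two of these classes have the form $D^+$ with $D\subset G_j$: one in direction $j-1$ and one in direction $j+1$.

Crossing an edge with $j$th coordinate $e$ changes a coordinate of class $D^+$ exactly when $s_D(e)=-1$. It changes no other coordinate apart from the $j$th. So the part is a disjoint union of copies of the lift of $G_j$ by these signings $s_D$, and it carries the pullback of $U_j$. Now apply (1). ∎

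### Irreducibility

**Lemma 4.** *$X$ is irreducible.*

*Proof.* Suppose a product $Y_1\times Y_2$ of positive-dimensional complexes is a finite cover of $X$. Each direction belongs to one factor, so some consecutive directions $j$ and $j+1$ belong to different factors. Call them horizontal and vertical, and let $D_1,\dots,D_4$ be their quadruple.

*Step 1: two closed walks.* The edges leaving a vertex set $W$ of $G_j$ cannot form a single digon. Otherwise, counting edges at the even and odd vertices of $W$ would give $r_j(|W_{\rm even}|-|W_{\rm odd}|)=\pm2$.

Hence deleting $D_1$ and $D_3$ leaves either a connected graph or two components joined by both digons. In either case $G_j$ has a closed walk $u$ that crosses $D_1$ and then $D_3$, each exactly once. Likewise, $G_{j+1}$ has a closed walk $w$ that crosses $D_2$ and then $D_4$, each exactly once.

Choose a vertex $v$ of $X$ such that $v_j$ and $v_{j+1}$ are the starting points of these walks. Regard $u$ and $w$ as walks in $X$ from $v$.

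*Step 2: rectangles.* By Lemma 2, a horizontal and a vertical walk from $v$ are the bottom and left sides of a unique rectangle of squares, filled in one square at a time.

In $Y_1\times Y_2$, such a rectangle is the product of two walks. Its top therefore equals its bottom whenever its left side is closed. Some power $w^N$, with $N\ge1$, lifts to a closed walk in the finite cover. Lifting and projecting back gives:

$(*)$ *Every rectangle in $X$ with left side $w^N$ has its top equal to its bottom.*

This also holds for rectangles that extend infinitely to the right.

*Step 3: comparing two rectangles.* Take two rectangles with left side $w^N$. The first has bottom $uuu\cdots$. The bottom of the second is obtained by replacing any chosen occurrences of edges of $D_1$ and $D_3$ by their partners.

Corresponding edges of the two rectangles have the same class. Give a position *discrepancy* $0\in\mathbb F_2$ if the two edges there agree, and $1$ otherwise.

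By (2), opposite sides of a square have equal discrepancy, with one exception. If the square has sides of classes $D$ and $D^+$, then the discrepancies of its $D^+$-sides differ by the common discrepancy of its $D$-sides.

On a horizontal line, let $a_k$ and $b_k$ be the discrepancies at the $k$th crossings of $D_1$ and $D_3$, for $k\ge0$. They occur in the order $a_0,b_0,a_1,b_1,\dots$. Put $a=\sum a_kt^k$ and $b=\sum b_kt^k$ in $\mathbb F_2[[t]]$.

In each row of squares the vertical discrepancy starts at $0$. There are three cases, according to the class of the vertical edges.

* For class $D_2$, the vertical discrepancy accumulates the $a_k$ and is added to the $b_k$. Thus $b_k$ increases by $a_0+\dots+a_k$, that is, $b\mapsto b+\frac{1}{1+t}a$.
* For class $D_4$, similarly, $a_k$ increases by $b_0+\dots+b_{k-1}$, that is, $a\mapsto a+\frac{t}{1+t}b$.
* For any other class, nothing changes.

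So one traversal of $w$ multiplies the column vector $(a,b)^T$ by

$$M=\begin{pmatrix}1&\frac t{1+t}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \frac1{1+t}&1\end{pmatrix},\qquad \operatorname{tr}M=\frac{t}{(1+t)^2}.$$

The initial pair $(a,b)$ is arbitrary, so $(*)$ gives $M^N=1$. Then $\operatorname{tr}M$ is a sum of roots of unity, and is algebraic over $\mathbb F_2$. This is impossible for a nonconstant rational function. ∎

## 3. The factors

### Large graphs with two digons

The next lemma is the signing theorem of [MSS] with one extra constraint.

**Lemma 5.** *Let $r\ge3$. Let $H$ be a graph with all degrees at most $r$, and let $D$ be a digon in $H$. Then some signing $s$ is even on $D$ and satisfies $\|A(H,s)\|<2\sqrt{r-1}$.*

*Proof.* Put $q=r-1$ and $\rho=2\sqrt q$. Treat $D$ as a single edge of weight $\omega_e=2$, and give all other edges weight $1$. Choose the signs independently, with $s(e)=1$ having probability $\theta_e$. Put

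$$p_\theta(x)=\mathbb E\det\bigl(xI-A(H,s)\bigr).$$

*Step 1: every $p_\theta$ has only real roots.* Write $A(H,s)=\sum_e z_ez_e^T-\Delta$. Here $z_e=\sqrt{\omega_e}\,(\delta_{e^0}+s(e)\delta_{e^1})$, and $\Delta$ is the diagonal matrix of degrees. Number the edges and set

$$F_k(Z)=\mathbb E\det\Bigl(Z-\sum_{i\le k}z_iz_i^T\Bigr).$$

We claim that $F_k(Z)\ne0$ whenever $Z$ is complex symmetric and $\operatorname{Im}Z$ is positive definite. For $k=0$ this holds because $\operatorname{Im}(y^*Zy)>0$ for $y\ne0$.

Assume the claim for $k$, and fix such a $Z$. For a real vector $z$, the matrix $zz^T$ has rank at most one. So there is $\kappa(z)\in\mathbb C$ with

$$F_k(Z-\lambda zz^T)=F_k(Z)\bigl(1+\kappa(z)\lambda\bigr)\qquad(\lambda\in\mathbb C).$$

The left side is nonzero when $\operatorname{Im}\lambda\le0$. Hence $\kappa(z)$ is zero or has positive imaginary part. The same is then true of $\mathbb E\kappa(z_{k+1})$. By independence,

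$$F_{k+1}(Z)=F_k(Z)\bigl(1+\mathbb E\kappa(z_{k+1})\bigr)\neq0.$$

This proves the claim. Taking $Z=xI+\Delta$ shows that the real polynomial $p_\theta$ has no root with $\operatorname{Im}x>0$, so all its roots are real.

*Step 2: if every $\theta_e=\frac12$, then $p_\theta(x)>0$ for $x\ge\rho$.* Fix $x\ge\rho$. For a weighted graph $K$, let $m(K)$ be the corresponding expected determinant with uniform signs.

When the determinant is expanded, a term survives averaging only if it uses each edge zero or two times. Thus

$$m(K)=\sum_{\text{matchings }\mathcal M}(-1)^{|\mathcal M|}x^{|V(K)|-2|\mathcal M|}\prod_{e\in \mathcal M}\omega_e^2 .$$

Suppose $K$ has unit weights and degrees at most $q+1$. We show by induction on $|V(K)|$, starting from $m(\emptyset)=1$, that $m(K)>0$ and

$$m(K)\ge\Bigl(2\sqrt q-\frac{\deg v}{\sqrt q}\Bigr)\,m(K-v)\quad\text{for every vertex }v.\tag{4}$$

Sorting matchings by their edge at $v$ gives

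$$m(K)=x\,m(K-v)-\sum_{\text{edges }vu}m(K-v-u).$$

Each neighbour $u$ of $v$ has degree at most $q$ in $K-v$. By induction, $m(K-v-u)\le m(K-v)/\sqrt q$. This proves (4). The factor in (4) is positive because $q+1<2q$, so $m(K)>0$.

Now let $K$ be $H$ without the edges of $D$. The ends $a,b$ of $D$ have degree at most $q-1$ in $K$. Applying (4) twice gives

$$m(K)\ge\Bigl(\sqrt q+\frac1{\sqrt q}\Bigr)^2m(K-a-b)>4\,m(K-a-b).$$

Hence $p_\theta(x)=m(K)-4\,m(K-a-b)>0$.

*Step 3: rounding.* The value $p_\theta(\rho)$ is affine in each $\theta_e$. Move the $\theta_e$ continuously, one at a time, from $\frac12$ to $0$ or $1$, without ever decreasing $p_\theta(\rho)$.

The roots of the monic polynomial $p_\theta$ stay real and move continuously. They start below $\rho$ and never equal $\rho$. We therefore end at a signing all of whose eigenvalues are below $\rho$. The spectrum is symmetric, so the norm is below $\rho$. ∎

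**Lemma 6.** *For each $r\ge3$ there are arbitrarily large connected $r$-regular Ramanujan graphs with two disjoint digons $D,D'$ and good signings $s_D,s_{D'}$, each odd on its own digon and even on the other.*

*Proof.* Start with two vertices joined by $r$ edges. The eigenvalues are $\pm r$.

Given a connected Ramanujan graph with a digon, use Lemma 5 to choose a good signing that is even on the digon, and form the lift. By (1), the lift is Ramanujan. It is connected because $r$ is still a simple eigenvalue. The digon lifts to two disjoint digons $D,D'$. Iterating gives arbitrarily large graphs.

To obtain $s_D$, delete $D$ and apply Lemma 5 with the digon $D'$. Then restore the two edges of $D$ with opposite signs, which leaves the matrix unchanged. Obtain $s_{D'}$ in the same way. ∎

### Small graphs with four digons

**Lemma 7.** *For each $r\ge3$ there is a connected $r$-regular Ramanujan graph with four disjoint digons, two called left and two called right, and signings $s_D$ such that:*

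* *$s_D$ is odd on $D$ and even on the other three digons;*
* *each $s_D$ is good, and so is $s_Ds_{D'}$ whenever $D$ is left and $D'$ is right.*

*Proof.* **The case $r=3$.** Double every second edge of an 8-cycle. The eigenvalues are $\pm|2+i^k|$, that is, $\pm3,\pm\sqrt5,\pm1$, so the graph is Ramanujan. Call any two of its digons left and the others right. Let $s_D$ be $-1$ on one edge of $D$ and $+1$ on all other edges.

Each signing in question is odd on some digon. Its matrix is therefore dominated entrywise, in absolute value, by the matrix $B$ of a path with edge weights $1,2,1,2,1,2,1$.

Put $\rho=\sqrt8$ and $y=(2,\,2\rho,\,7,\,3\rho,\,3\rho,\,7,\,2\rho,\,2)^T$. Then $By$ and $\rho y$ agree except in the two middle entries, where they equal $7+6\rho$ and $24$ respectively. We have $7+6\rho<24$, since $288<289$. Pairing with the positive Perron eigenvector of $B$ gives $\|B\|<\rho$.

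**The case $r\ge4$.** Let $m$ be an even integer nearest to $r/2$, and put $m'=r-m$. Then $m,m'\ge2$ and $|m-m'|\le2$.

Take a 4-cycle and replace its edges, in order, by bundles of $m,m',m,m'$ parallel edges. The eigenvalues are $\pm r$ and $\pm(m-m')$, so the graph is Ramanujan. Choose a digon in each bundle. Those in the first and third bundles are left, and the others are right.

Define signings $\alpha$ and $\beta$ to be $+1$ on the four digons. On the remaining edges of each bundle, let $(\alpha,\beta)$ run periodically through

$$(-,-),\ (-,+),\ (+,-),\ (+,+).$$

Let $z$ denote the sum of a signing over these remaining edges of a bundle. For $\alpha$ and $\beta$ we have $z\in\{0,-1,-2\}$. For $\alpha\beta$ we have $z=0$ if the bundle has even size, and $z=\pm1$ otherwise.

Let $s_D$ be $\alpha$ for left $D$ and $\beta$ for right $D$, with the sign of one edge of $D$ reversed.

The norm of a signed adjacency matrix equals that of the $2\times2$ matrix of its four bundle sums. A bundle sum is $z$ if the signing is odd on that bundle's digon, and $z+2$ otherwise. The squared norm is at most the sum $\Sigma$ of the squares of the entries, strictly so if the matrix is invertible.

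* For $s_D$, the bundle of $D$ and the opposite bundle contribute $z^2+(z+2)^2\le4$. The other two contribute at most $8$. So $\Sigma\le12$.
* For $s_Ds_{D'}$, each pair of opposite bundles contributes $z^2+(z+2)^2$. This is $4$ for even size and at most $10$ for odd size. So $\Sigma=8$ for even $r$, and $\Sigma\le14$ for odd $r$.

Thus $\Sigma<4(r-1)$, except for $s_D$ when $r=4$. In that case $\Sigma=12$ and the entries are $2,2,2,0$, so the matrix is invertible. All the required signings are therefore good. ∎

## 4. Proof of Theorem 1

**The complexes.** Take $G_1$ from Lemma 6, as large as desired, and call its two digons right. Take $G_2,\dots,G_g$ from Lemma 7. For $j<g$, form a quadruple from the right digons of $G_j$ and the left digons of $G_{j+1}$. The two right digons of $G_g$ remain unmarked.

By Lemmas 2 and 4, the twisted product $X$ is an irreducible $(r_1,\dots,r_g)$-regular complex. It has at least $|V(G_1)|$ vertices.

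Every $G_j$ is Ramanujan, and every admissible signing other than $1$ is good. Lemma 3, with all $U_j=1$, shows that $X$ is Ramanujan.

**The local systems.** Fix $n\ge1$. Let $\sigma=s_{D'}$, where $D'$ is one of the unmarked right digons of $G_g$. Then $\sigma$ is constant on the marked digons, and $s\sigma$ is good for every admissible signing $s$ of $G_g$.

Choose edges $e_1,e_2$, one from each right digon of $G_g$. For $P,Q\in\mathrm U(n)$, put

$$U_g(e_1)=\sigma(e_1)P,\qquad U_g(e_2)=\sigma(e_2)Q,\qquad U_g(e)=\sigma(e)I_n\ \text{ otherwise.}$$

Put $U_j=I_n$ for $j<g$, and let $L_{P,Q}=L(U_1,\dots,U_g)$.

In the directions $j<g$, the operators $S_{j,I}$ are sums of copies of those of the trivial system. In direction $g$, goodness is an open condition, so all the $sU_g$ are good when $P$ and $Q$ are close enough to $I_n$. By Lemma 3, $L_{P,Q}$ is then Ramanujan.

The graph $G_g$ stays connected when $e_1$ and $e_2$ are deleted. So $X$ has two fixed loops, with a common base point, whose holonomies are fixed scalar multiples of $P$ and $Q$.

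Take $P$ diagonal with distinct eigenvalues near $1$. Its invariant subspaces are the coordinate subspaces. Let $J$ be the all-ones matrix, and for small $\varepsilon>0$ take

$$Q=\exp(i\varepsilon J)=I_n+\frac{e^{i\varepsilon n}-1}{n}J .$$

All off-diagonal entries of $Q$ are nonzero, so $Q$ preserves no proper nonzero coordinate subspace. Hence $L_{P,Q}$ is irreducible.

Finally, the isomorphism class of $L_{P,Q}$ determines $\operatorname{tr}P$, which takes uncountably many values. ∎

## 5. Two supplements

Neither supplement is needed for Theorem 1.

**Growth in two directions.** In §4 only $G_1$ grows. The proof that $X$ is irreducible and Ramanujan uses only two digons of $G_g$, so $G_g$ may also be taken from Lemma 6. For $g=2$, this gives irreducible Ramanujan square complexes of all degrees in which every component of every $\mathrm{Gr}_{j,I}$ is arbitrarily large. For $g\ge3$, the middle factors of our Ramanujan complexes remain bounded.

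**Local systems without the eigenvalues $\pm r_j$.** The systems in §4 have the permitted eigenvalues $\pm r_j$ in the directions $j<g$. The statement of [JL, Theorem 4.1] does not require the complexes themselves to be Ramanujan. In that setting we can remove these eigenvalues and let all directions grow.

**Proposition 8.** *For any $r_1,\dots,r_g\ge3$ there are finite irreducible $(r_1,\dots,r_g)$-regular complexes in which all components of all $\mathrm{Gr}_{j,I}$ are arbitrarily large, and which carry uncountably many irreducible local systems of every rank with $\|S_{j,I}\|<2\sqrt{r_j-1}$ for all $j\notin I$.*

*Proof.* Let $G_j$ be a long even cycle in which every second edge is replaced by a bundle of $r_j-1$ edges. Put the marked digons in distinct, pairwise non-consecutive bundles. Let $s_D$ be $-1$ on one edge of $D$ only. The twisted product is regular and irreducible by Lemmas 2 and 4, and each component of $\mathrm{Gr}_{j,I}$ covers $G_j$.

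Define scalars $U_j$ as follows.

* On single edges and on marked digons, use $1$.
* On the other edges of a bundle containing a marked digon, use $i,-i,i,\dots$.
* On each remaining bundle, use the $(r_j-1)$th roots of unity, whose sum is zero.

For admissible $s$, the matrix $A(G_j,sU_j)$ splits into single edges and paths whose weights have moduli $1,h,1$, with $h\le\sqrt5$. Such a path has norm

$$\frac{h+\sqrt{h^2+4}}2\le\frac{\sqrt5+3}2<\sqrt8\le2\sqrt{r_j-1}.$$

So every $sU_j$ is good. Apply Lemma 3, and perturb two edges in different unmarked bundles of $G_g$ by $P$ and $Q$, as in §4. ∎
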